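\documentclass{amsart}
\usepackage{amssymb}

\title{A short proof of Foschi's sharp Strichartz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iC}{\mathrm{i}}
\newcommand{\Eu}{\mathrm{e}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ovl}{\overline}
\newcommand{\fh}{\widehat{f}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

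\begin{abstract}
We obtain by one short argument the best constants and all maximizers of
the Strichartz inequalities for the Schr\"odinger equation in dimensions
$1$ and $2$, the wave equation in dimension $3$, and half-waves in
dimensions $2$ and $3$. Linear algebra turns the equality condition into a
linear first order differential equation, so no preliminary study of the
regularity or the zeros of maximizers is needed. We also show that the
constant originally stated for the full wave equation in dimension $2$ is
too large.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the Schr\"odinger equation $\iC\de_t u=\Delta u$ on
$\R^{1+n}$, with $u(0)=f$. We write $S(n)$ for the least constant in
\begin{equation}\label{eq:S}
  \norm{u}_{L^p(\R^{1+n})}\le S(n)\norm{f}_{L^2(\R^n)},
  \qquad p=2+\frac4n.
\end{equation}
For complex solutions of the wave equation $\de_t^2u=\Delta u$, with
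$n\ge2$, $u(0)=f$ and $\de_tu(0)=g$, we write $W(n)$ for the least
constant in
\begin{equation}\label{eq:W}
  \norm{u}_{L^p(\R^{1+n})}\le W(n)\norm{(f,g)},
  \qquad p=2+\frac4{n-1},
\end{equation}
where $\norm{(f,g)}^2=\norm{f}_{\dot H^{1/2}}^2+\norm{g}_{\dot H^{-1/2}}^2$.
Both inequalities are due to Strichartz~\cite{Str}. A \emph{maximizer} is
a nonzero datum which gives equality.

Ozawa and Tsutsumi~\cite{OT} computed $S(2)$, and Kunze~\cite{Kun} showed
that $S(1)$ is attained. Foschi~\cite{Fos} and, independently, Hundertmark
and Zharnitsky~\cite{HZ} found the constants and all maximizers
of~\eqref{eq:S} for $n=1,2$; Foschi also treated~\eqref{eq:W}. Later
approaches to~\eqref{eq:S} use the heat flow~\cite{BBCH} or orthogonal
polynomials~\cite{Gon}. Most of the work in~\cite{Fos} goes into four
functional equations which describe the cases of equality. Our purpose is
to replace that work by a single elementary computation, and so to give a
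short and self-contained proof of the following results of~\cite{Fos}.

\medskip
We begin with the Schr\"odinger equation.

\begin{theorem}\label{thm:S1}
The best constants are $S(1)=12^{-1/12}$ and $S(2)=2^{-1/2}$. Both are
attained at $f_*(x)=\exp(-\abs{x}^2)$.
\end{theorem}

\begin{definition}
The group $\mG$ is generated by space-time translations, space rotations,
multiplications by nonzero complex numbers, and the maps which send
$u(t,x)$ to
\[
  u(\lambda^2t,\lambda x)\quad(\lambda>0)
  \qquad\text{or}\qquad
  \Eu^{\iC(\abs{v}^2t+2v\cdot x)/4}u(t,x+tv)\quad(v\in\R^n).
\]
\end{definition}

\begin{theorem}\label{thm:S2}
For $n=1,2$, the maximizers of~\eqref{eq:S} are exactly the functions
\begin{equation}\label{eq:gauss}
  \exp(A\abs{x}^2+b\cdot x+C),\qquad A,C\in\C,\quad b\in\C^n,\quad\Re A<0.
\end{equation}
The corresponding solutions form a single orbit of $\mG$.
\end{theorem}

Next we consider the wave equation.

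\begin{theorem}\label{thm:W1}
The best constant for $n=3$ is $W(3)=(3/(16\pi))^{1/4}$. It is attained at
$f_*(x)=(1+\abs{x}^2)^{-1}$, $g_*=0$.
\end{theorem}

\begin{definition}
Split a wave as $u=u_++u_-$, where
$u_\pm(t)=\Eu^{\pm\iC t\sqrt{-\Delta}}u_\pm(0)$. The group $\mL$ is
generated by space-time translations, space rotations, Lorentz boosts,
dilations $u\mapsto u(\lambda t,\lambda x)$ with $\lambda>0$,
multiplications by positive numbers, and the phase shifts
$u\mapsto\Eu^{\iC\theta_+}u_++\Eu^{\iC\theta_-}u_-$.
\end{definition}

\begin{theorem}\label{thm:W2}
For $n=3$, the solutions whose data maximize~\eqref{eq:W} form a single
orbit of $\mL$.
\end{theorem}

It is also stated in~\cite{Fos} that $W(2)^6=25/(64\pi)$, with maximizers
forming the orbit of $((1+\abs{x}^2)^{-1/2},0)$. \emph{That statement is
false.} Negro~\cite{Neg} proved that this pair is not a critical point,
and part (b) below disproves the value of the constant. What remains true
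for $n=2$ is Foschi's sharp half-wave estimate, part (a). We do not
determine $W(2)$.

\begin{theorem}\label{thm:half}
\textup{(a)} Let $(n,p)=(2,6)$ or $(3,4)$. Then
\[
  \norm{\Eu^{\pm\iC t\sqrt{-\Delta}}f}_{L^p(\R^{1+n})}
  \le(2\pi)^{-1/p}\norm{f}_{\dot H^{1/2}}.
\]
A nonzero $f$ gives equality if and only if
$\fh(\xi)=\abs{\xi}^{-1}\exp(A\abs{\xi}+b\cdot\xi+C)$, with $A,C\in\C$,
$b\in\C^n$ and $\Re A<-\abs{\Re b}$.

\textup{(b)} We have $W(2)^6\le20/(64\pi)$.
\end{theorem}

As in~\cite{Fos,HZ}, the inequalities come from Plancherel's theorem and
the fact that a certain convolution is constant on its support. We phrase
this step in terms of an orthogonal projection, following~\cite{HZ}, and
claim no novelty for it. The simplification concerns the cases of
equality, and is easiest to see for $n=1$. There $h=\fh$ gives equality
when $h(\eta_1)h(\eta_2)h(\eta_3)$ is invariant under rotations about the
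axis $(1,1,1)$. The generator of these rotations sends this product to
the exterior product of the three distributions $h$, $\xi h$ and $h'$.
Thus
\[
  h\wedge\xi h\wedge h'=0.
\]
So $h'$ is a linear combination of $h$ and $\xi h$, and $h$ is a Gaussian.
The other three cases follow from one similar identity.

\begin{remark}
In~\cite{Fos} each functional equation is solved in three stages:
continuity, absence of zeros, and a geometric reduction to Cauchy's
equation. The method of~\cite{HZ}, which is specific to the paraboloid,
first treats smooth functions without zeros, then regularizes by a
Gaussian, excludes zeros by a second regularization, and passes to the
limit; see also~\cite[\S3]{Car}. The proofs in~\cite{JS,FS} first show
that maximizers are analytic. The general results of~\cite{Cha} assume
that the zero set is null. For $n\ge2$ the equation on the paraboloid is
the Maxwell--Boltzmann equation of kinetic theory (see~\cite{BBJP}), and
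\cite{HL} gives a short solution of that equation under a growth
condition. Our argument has no regularity step, no non-vanishing step and
no growth condition, and it does not distinguish the cone from the
paraboloid.

The closest ideas come from kinetic theory. The vector
field~\eqref{eq:D2} is classical there, and it is applied to smooth
functions without zeros in~\cite{Car}. Spohn~\cite{Spo} and Breden and
Desvillettes~\cite{BD} combine it with test functions and linear algebra
to find the additive collision invariants of general dispersion relations.
In our setting their unknown would be $\log h$, which is not known to
exist. What we add is that one can work with $h$ itself: test functions
dual to $h$ and $h\nabla\omega$, where $\omega$ is the dispersion
relation, give a linear equation for $h$ at once.
\end{remark}

\section{Notation and preliminaries}

We use $\fh(\xi)=\int f(x)\Eu^{-\iC x\cdot\xi}\dd x$, and the dot product
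is bilinear on complex vectors. Write $p=2k$. The cases to be considered
are
\begin{align*}
  &\text{(S)}&\omega(\xi)&=\abs{\xi}^2,&\dd\sigma&=\dd\xi,
  &(n,k)&=(1,3)\text{ or }(2,2);\\
  &\text{(W)}&\omega(\xi)&=\abs{\xi},&\dd\sigma&=\abs{\xi}^{-1}\dd\xi,
  &(n,k)&=(2,3)\text{ or }(3,2).
\end{align*}
Let $\sigma^k$ be the product measure on $(\R^n)^k$, let $\norm{h}_\sigma$
be the norm of $L^2(\sigma)$, and set
\[
  Eh(t,x)=\int\Eu^{\iC(t\omega(\xi)+x\cdot\xi)}h(\xi)\dd\sigma,\qquad
  \Phi(\eta_1,\dots,\eta_k)=\sum_{l=1}^k\bigl(\omega(\eta_l),\eta_l\bigr).
\]
We need the integral $L(A,b)=\int\Eu^{A\omega(\xi)+b\cdot\xi}\dd\sigma$.
For real $A$ and $b$,
\begin{equation}\label{eq:L}
  L(A,b)=\begin{cases}
    (-\pi/A)^{n/2}\,\Eu^{-\abs{b}^2/(4A)}&\text{in case (S), if }A<0,\\
    2\pi(n-1)(A^2-\abs{b}^2)^{-(n-1)/2}&\text{in case (W), if }A<-\abs{b}.
  \end{cases}
\end{equation}
The first line is the Gaussian integral. For the second, polar coordinates
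give $\int_0^{2\pi}(-A-\abs{b}\cos\theta)^{-1}\dd\theta$ if $n=2$ and
$2\pi\int_{-1}^1(A+\abs{b}s)^{-2}\dd s$ if $n=3$. Outside these ranges
$L=\infty$, by monotonicity in $A$. We call $(A,b)\in\C\times\C^n$
\emph{admissible} if its real part lies in the range shown
in~\eqref{eq:L}. This is the same as
$\Eu^{A\omega+b\cdot\xi}\in L^2(\sigma)$.

\begin{lemma}\label{lem:image}
The image of $\sigma^k$ under $\Phi$ is $c$ times Lebesgue measure on
$\Omega=\{(\tau,\xi):\tau>k\omega(\xi/k)\}$, where $c=\pi k^{-n/2}$ in
case \textup{(S)} and $c=(2\pi)^{k-1}$ in case \textup{(W)}.
\end{lemma}

\begin{proof}
A positive measure is determined by its Laplace transform on any open set
where that transform is finite. At a real admissible $(A,b)$, the
transform of the image measure is $L(A,b)^k$. Integrating in $\tau$, the
transform of Lebesgue measure on $\Omega$ is
$-A^{-1}\int\Eu^{Ak\omega(\xi/k)+b\cdot\xi}\dd\xi$. In case (S), where
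$nk=n+2$, this is
\[
  -A^{-1}L(A/k,b)=\pi^{-1}k^{n/2}L(A,b)^k.
\]
In case (W), where $(n-1)k=n+1$ and $(n-1)^k=(n-1)^2$, it is
\[
  -A^{-1}\de_AL(A,b)=2\pi(n-1)^2(A^2-\abs{b}^2)^{-(n+1)/2}
  =(2\pi)^{1-k}L(A,b)^k.\qedhere
\]
\end{proof}

All the theorems will be read off from the next statement.

\begin{proposition}\label{pro:main}
The operator $E$ extends boundedly from $L^2(\sigma)$ to
$L^{2k}(\R^{1+n})$, and
\begin{equation}\label{eq:main}
  \norm{Eh_1\cdots Eh_k}_{L^2}^2
  \le K\norm{h_1}_\sigma^2\cdots\norm{h_k}_\sigma^2,
  \qquad K=(2\pi)^{n+1}c.
\end{equation}
Nonzero functions $h_1,\dots,h_k$ give equality if and only if they are
all multiples of the same exponential $\Eu^{A\omega+b\cdot\xi}$, with
$(A,b)$ admissible.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:image}, $JF=c^{-1/2}F\circ\Phi$ defines an isometry
$J:L^2(\Omega)\to L^2(\sigma^k)$. Its range consists of all the elements
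of $L^2(\sigma^k)$ which are Borel functions of $\Phi$. Let
$H=h_1\otimes\dots\otimes h_k$, and suppose first that each $h_l$ is also
in $L^1(\sigma)$. For real $\varphi\in C_c(\R^{1+n})$ we have
\[
  \int(\varphi\circ\Phi)H\dd\sigma^k
  =c^{1/2}\int_\Omega\varphi\,J^*H\dd\tau\dd\xi.
\]
Hence the image of the finite measure $H\sigma^k$ under $\Phi$ has density
$c^{1/2}J^*H$. The product
$Eh_1\cdots Eh_k=\int\Eu^{\iC(t,x)\cdot\Phi}H\dd\sigma^k$ is the Fourier
transform of this image at $-(t,x)$. By Plancherel's theorem,
\begin{equation}\label{eq:proj}
  \norm{Eh_1\cdots Eh_k}_{L^2}^2=K\norm{J^*H}_{L^2(\Omega)}^2
  \le K\norm{H}_{L^2(\sigma^k)}^2.
\end{equation}
Taking equal factors shows that $E$ is bounded, and then~\eqref{eq:proj}
holds for all $h_l\in L^2(\sigma)$ by density.

Since $JJ^*$ is the orthogonal projection onto the range of $J$, equality
holds exactly when $H=F\circ\Phi$ for some Borel function $F$. Multiples
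of one exponential clearly have this property. Conversely, $F\circ\Phi$ is
symmetric in its $k$ variables, so the $h_l$ are proportional (as observed
in~\cite[\S4]{BR}). Proposition~\ref{pro:fe} below then shows that $h_1$
is an exponential.
\end{proof}

In case (W) we have $K=(2\pi)^5$ in both dimensions. The two parts of a
wave with data $(f,g)$ are $u_+=Eh_+$ and $u_-=\ovl{Eh_-}$, where
\[
  h_+(\xi)=\frac{\abs{\xi}\fh(\xi)-\iC\widehat g(\xi)}{2(2\pi)^n},\qquad
  \ovl{h_-(-\xi)}=\frac{\abs{\xi}\fh(\xi)+\iC\widehat g(\xi)}{2(2\pi)^n}.
\]
The parallelogram law gives
\begin{equation}\label{eq:XY}
  \norm{(f,g)}^2=2(2\pi)^n(X+Y),\qquad
  X=\norm{h_+}_\sigma^2,\quad Y=\norm{h_-}_\sigma^2.
\end{equation}
The space-time frequencies of $u_\pm$ lie on the cone $\tau=\pm\abs{\xi}$,
and frequencies add under multiplication. By the triangle inequality, the
following $L^2$ functions have Fourier transforms supported in the regions
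written below them:
\begin{equation}\label{eq:supp}
  \begin{array}{c|c|c|c}
    u_+^k&u_+^{k-1}u_-&u_+u_-^{k-1}&u_-^k\\[3pt]
    \tau\ge\abs{\xi}&\tau\ge-\abs{\xi}&\tau\le\abs{\xi}&\tau\le-\abs{\xi}
  \end{array}
\end{equation}
This is immediate when $h_\pm$ are also in $L^1(\sigma)$, and it follows
in general by density.

\section{Schr\"odinger equation in dimensions $n=1$ and $n=2$}

We prove theorems~\ref{thm:S1} and~\ref{thm:S2}. Here
$u=(2\pi)^{-n}E\fh$ and $\norm{\fh}_\sigma^2=(2\pi)^n\norm{f}_{L^2}^2$.
Proposition~\ref{pro:main} gives
\[
  \norm{u}_{L^p}^p\le(2\pi)^{n+1-nk}c\,\norm{f}_{L^2}^p
  =\frac1{2k^{n/2}}\norm{f}_{L^2}^p.
\]
The constant is $12^{-1/2}$ for $(n,p)=(1,6)$ and $1/4$ for $(n,p)=(2,4)$.
A nonzero $f$ gives equality exactly when
$\fh=\exp(A\abs{\xi}^2+b\cdot\xi+C)$ with $\Re A<0$. The Fourier transform
maps the family~\eqref{eq:gauss} onto itself, so this family is the set of
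maximizers.

The generators of $\mG$ act on $\fh$ by multiplication by
$\Eu^{\iC(t_0\abs{\xi}^2+x_0\cdot\xi)}$ or by a constant, and by
rotations, dilations and translations of $\xi$. All of these preserve the
family. Given a member, choose $t_0$ and $x_0$ to make $A$ and $b$ real,
translate $\xi$ to make $b=0$, and dilate to make $A=-1/4$. The result is
a multiple of $\widehat{f_*}$, so there is only one orbit.\qed

\section{Wave equation in dimension $n=3$}

We prove theorems~\ref{thm:W1} and~\ref{thm:W2}. By~\eqref{eq:supp} with
$k=2$, the functions $u_+^2$, $u_+u_-$ and $u_-^2$ are mutually
orthogonal. Since $\abs{u_+u_-}=\abs{Eh_+Eh_-}$, we may
apply~\eqref{eq:main} to each of them:
\begin{align*}
  \norm{u}_{L^4}^4
  &=\norm{u_+^2}_{L^2}^2+4\norm{u_+u_-}_{L^2}^2+\norm{u_-^2}_{L^2}^2\\
  &\le K(X^2+4XY+Y^2)\le\frac32K(X+Y)^2=\frac3{16\pi}\norm{(f,g)}^4.
\end{align*}
The second inequality is an equality exactly when $X=Y$. By
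proposition~\ref{pro:main}, a nonzero wave therefore gives equality
throughout if and only if $h_\pm=\alpha_\pm\Eu^{A\abs{\xi}+b\cdot\xi}$,
with $w=(A,b)$ admissible and $\abs{\alpha_+}=\abs{\alpha_-}>0$. With
$z=(t,x)$, these waves are
\begin{equation}\label{eq:family}
  u(z)=\alpha_+L(w+\iC z)+\ovl{\alpha_-L(w+\iC z)},\qquad
  L(A,b)=\frac{4\pi}{A^2-b\cdot b},
\end{equation}
where~\eqref{eq:L} has been continued analytically. For $w=(-1,0)$ and
$\alpha_\pm=1/(8\pi)$ we get
\[
  u_*(t,x)=\Re\frac1{(1-\iC t)^2+\abs{x}^2}.
\]
This function is even in $t$, and its data are $(f_*,0)$.

A translation by $z_0$ replaces $w$ by $w+\iC z_0$ in~\eqref{eq:family}. A
rotation, boost or dilation $z\mapsto Mz$ replaces $w$ by $M^{-1}w$ and
multiplies both $\alpha_\pm$ by the same positive number. The remaining
generators fix $w$ and act transitively on the pairs with
$\abs{\alpha_+}=\abs{\alpha_-}>0$. Thus $\mL$ preserves the family. A
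translation makes $w$ real, with $A<-\abs{b}$, and then a rotation, a
boost and a dilation take this timelike vector to $(-1,0)$. Hence the
family is the orbit of $u_*$.\qed

\section{Half-waves, and the wave equation in dimension $n=2$}

We prove theorem~\ref{thm:half}. In (a), time reversal reduces us to the
sign $+$. We have $\Eu^{\iC t\sqrt{-\Delta}}f=Eh$, where
$h=(2\pi)^{-n}\abs{\xi}\fh$ and
$\norm{h}_\sigma^2=(2\pi)^{-n}\norm{f}_{\dot H^{1/2}}^2$. Since
$K(2\pi)^{-nk}=(2\pi)^{-1}$, part (a) is proposition~\ref{pro:main} with
equal factors.

For (b), expand $u^3=u_+^3+3u_+^2u_-+3u_+u_-^2+u_-^3$. Almost every
$(\tau,\xi)$ belongs to only two of the four regions in~\eqref{eq:supp}.
We apply $\abs{a+a'}^2\le2\abs{a}^2+2\abs{a'}^2$ on the Fourier side, and
then~\eqref{eq:main} and~\eqref{eq:XY}:
\begin{align*}
  \norm{u}_{L^6}^6&\le2K(X^3+9X^2Y+9XY^2+Y^3)
  =2K(X+Y)\bigl((X+Y)^2+6XY\bigr)\\
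  &\le5K(X+Y)^3=\frac{20}{64\pi}\norm{(f,g)}^6.
\end{align*}
This proves (b).\qed

\begin{remark}
The derivation of the value $25/(64\pi)$ in~\cite[\S6]{Fos} takes the
Cauchy--Schwarz inequality for the pair $u_+^3$, $u_+^2u_-$ to be an
equality for exponential data. That would make $u_-$ a multiple of $u_+$,
which is impossible.
\end{remark}

\section{Functional equations}

This section is independent of the preceding ones. Let $U\subset\R^n$ be
open and connected, let $\omega:U\to\R$ be smooth, and define
$\Phi(\eta_1,\dots,\eta_k)=\sum_l(\omega(\eta_l),\eta_l)$ on $U^k$. Put
$v_0=1$ and $v_j=\de_j\omega$ for $1\le j\le n$. We assume that
\begin{equation}\label{eq:nondeg}
  \text{every nontrivial linear combination of $v_0,\dots,v_n$ is nonzero
  a.e.}
\end{equation}
This holds in case (S), with $U=\R^n$ and $v_j=2\xi_j$. It also holds in
case (W), with $U=\R^n\setminus\{0\}$ and $v_j=\xi_j/\abs{\xi}$, because a
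hyperplane meets the unit sphere in a set of surface measure zero. In both
cases $L^2(\sigma)\subset L^1_{\rm loc}(U)$.

\begin{proposition}\label{pro:fe}
Assume~\eqref{eq:nondeg}, and let either $n=1$, $k=3$, or $n\ge2$,
$k\ge2$. Let $h$ be a nonzero element of $L^1_{\rm loc}(U)$ such that
\[
  h(\eta_1)\cdots h(\eta_k)=F\bigl(\Phi(\eta_1,\dots,\eta_k)\bigr)
  \qquad\text{a.e. on }U^k
\]
for some Borel function $F$. Then $h(\xi)=\exp(A\omega(\xi)+b\cdot\xi+C)$
a.e., for some $A,C\in\C$ and $b\in\C^n$.
\end{proposition}

\begin{proof}
Derivatives are taken in the sense of distributions, and $\ip{\cdot,\cdot}$
is the bilinear pairing with test functions. For a smooth vector field $D$
on $U^k$,
\begin{equation}\label{eq:chain}
  D\Phi=0\quad\Longrightarrow\quad D(h^{\otimes k})=0.
\end{equation}
Indeed, let $B\Subset U^k$ be a ball and let $\mu$ be the image under
$\Phi$ of Lebesgue measure on $B$. Then $\mu$ is a finite Borel measure
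and $F\in L^1(\mu)$, so there are smooth $F_\nu\to F$ in $L^1(\mu)$. This
means that $F_\nu\circ\Phi\to h^{\otimes k}$ in $L^1(B)$, and
$D(F_\nu\circ\Phi)=0$ by the chain rule.

By~\eqref{eq:nondeg} the distributions $v_0h,\dots,v_nh$ are linearly
independent. Hence there are $\psi_0,\dots,\psi_n\in C_c^\infty(U)$ with
$\ip{v_ih,\psi_j}=\delta_{ij}$. Set $m_{ij}=\ip{\de_ih,\psi_j}$,
$A=m_{11}$ and $b_j=m_{j0}$. We claim that
\begin{equation}\label{eq:ode}
  \de_jh=(Av_j+b_j)h,\qquad1\le j\le n.
\end{equation}
This says that $\Eu^{-A\omega-b\cdot\xi}h$ has zero gradient on $U$, and
so it proves the proposition.

\smallskip
\emph{The case $n=1$.} Write $v=v_1$. The vector field
\[
  D=\bigl(v(\eta_3)-v(\eta_2)\bigr)\de_{\eta_1}
   +\bigl(v(\eta_1)-v(\eta_3)\bigr)\de_{\eta_2}
   +\bigl(v(\eta_2)-v(\eta_1)\bigr)\de_{\eta_3}
\]
annihilates $\Phi$. Moreover $D(h^{\otimes3})$ is the determinant whose
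$l$-th column consists of $h$, $vh$, $h'$ in the variable $\eta_l$.
By~\eqref{eq:chain}, for every test function $\psi$,
\[
  0=\ip{D(h^{\otimes3}),\psi_0\otimes\psi_1\otimes\psi}
  =\det\begin{pmatrix}
    1&0&\ip{h,\psi}\\
    0&1&\ip{vh,\psi}\\
    b_1&A&\ip{h',\psi}
  \end{pmatrix}
  =\ip{h'-Avh-b_1h,\psi}.
\]
This is~\eqref{eq:ode}.

\smallskip
\emph{The case $n\ge2$.} Call the first two variables $\xi$ and $\zeta$.
For distinct $i,j\in\{1,\dots,n\}$, the vector field
\begin{equation}\label{eq:D2}
  D=\bigl(v_i(\xi)-v_i(\zeta)\bigr)(\de_{\xi_j}-\de_{\zeta_j})
   -\bigl(v_j(\xi)-v_j(\zeta)\bigr)(\de_{\xi_i}-\de_{\zeta_i})
\end{equation}
annihilates $\xi+\zeta$ and $\omega(\xi)+\omega(\zeta)$, and hence $\Phi$.
It does not involve the remaining variables, and $h\ne0$,
so~\eqref{eq:chain} gives $D(h\otimes h)=0$. With the notation
$P\odot Q=P\otimes Q+Q\otimes P$ and $r=v_i\de_jh-v_j\de_ih$, this reads
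\[
  (v_ih)\odot\de_jh=(v_jh)\odot\de_ih+h\odot r.
\]
Pairing the second variable with $\psi_i$, we obtain
\[
  \de_jh+m_{ji}\,v_ih=m_{ii}\,v_jh+\ip{r,\psi_i}\,h.
\]
Pair this identity in turn with $\psi_i$, $\psi_j$ and $\psi_0$. The
results are $2m_{ji}=0$, $m_{jj}=m_{ii}$ and $b_j=\ip{r,\psi_i}$. As
$i\ne j$ were arbitrary, every $m_{ii}$ equals $A$, and the identity
becomes~\eqref{eq:ode}.
\end{proof}

\end{document}
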